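\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\aas}{\textsf{a.a.s.}\xspace}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title{On the Ramsey threshold of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
R\"odl and Ruci\'nski found the order of magnitude of the density at which every $k$-colouring of the edges of $G(n,p)$ contains a monochromatic copy of a fixed graph $H$. We find the constant, up to a factor $1+O(1/k)$, whenever $H$ contains a cycle, is strictly $2$-balanced and satisfies Sidorenko's inequality. For the $4$-cycle, the threshold is $(1+O(1/k))\,k(4\ln k)^{1/3}n^{-2/3}$. When many colours are needed to avoid $H$, we confine their number to three explicit values, and for most densities to two.
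\end{abstract}

\section{Introduction}

A graph is \emph{$k$-Ramsey} for $H$ if every colouring of its edges with $k$ colours contains a monochromatic copy of $H$. We ask where $G(n,p)$ acquires this property, when $H$ and $k$ are fixed and $n\to\infty$. Our starting point is the second moment analysis by which Dyer, Frieze and Greenhill~\cite{DFG} extended the theorem of Achlioptas and Naor~\cite{AN} to random hypergraphs. We show that the constants obtained in~\cite{DFG} also govern the Ramsey problem.

The order of magnitude is classical. Following work on triangles by Frankl and R\"odl~\cite{FR} and by {\L}uczak, Ruci\'nski and Voigt~\cite{LRV}, R\"odl and Ruci\'nski~\cite{RR} placed the threshold between two constant multiples of $n^{-1/m_2}$, where $m_2$ is the $2$-density of $H$. Nenadov and Steger~\cite{NS} later gave a short proof. The two constants come from unrelated arguments, and they are far apart.

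In many cases the threshold is known to be sharp. Friedgut, R\"odl, Ruci\'nski and Tetali~\cite{FRRT} proved this for triangles and two colours. It was extended to other graphs by Schacht and Schulenburg~\cite{SS}, and to more colours by Friedgut, Kuperwasser, Samotij and Schacht~\cite{FKSS}. These theorems leave the location of the threshold open. We know of no earlier determination of the constant, even asymptotically in $k$, for any graph containing a cycle.

The copies of $H$ form a hypergraph on the edge set of $G(n,p)$, but its hyperedges are not independent. So even the first moment is a lower tail problem at the critical density, where Janson's inequality loses a constant factor in the exponent. Kozma and Samotij~\cite{KS} treated lower tails above this density, and Jenssen, Perkins, Potukuchi and Simkin~\cite{JPPS} treated triangles in part of the critical range. We prove an entropy inequality, valid throughout that range, which reduces both moments to optimisation problems of the kind solved in~\cite{DFG}.

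\begin{remark}
Several other ideas are borrowed. Conditioning on a few pairs to create approximate independence is adapted from~\cite{KS}, and the chain rule in random order comes from Radhakrishnan~\cite{Rad}. Our planted colouring is a weighted relative of the $H$-free process~\cite{BK}. Combining a weak second moment bound with concentration is due to Frieze~\cite{Fr}, and repairing a colouring with one extra colour to {\L}uczak~\cite{Lu}.
\end{remark}

\subsection{Copies of a fixed graph}

Throughout, $H$ is a fixed graph which contains a cycle and has $v$ vertices and $r$ edges. We assume that it is \emph{strictly $2$-balanced}, meaning that
\[ \frac{e(J)-1}{v(J)-2}\,<\,m_2\,=\,\frac{r-1}{v-2} \]
for each proper subgraph $J$ with $v(J)\geq3$. Then $m_2>1$, and $H$ has minimum degree at least $2$. A \emph{copy} always means a copy of $H$. We often identify a graph with its edge set, so $|G|$ is its number of edges. Fix a constant $b>0$ and put
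\[ p=b\,n^{-1/m_2},\qquad N=\binom n2,\qquad m=Np,\qquad c=\frac{2b^{r-1}}{\aut(H)}. \]
Thus $G(n,p)$ has $m$ edges and $(c+o(1))m$ copies in expectation. Each pair of vertices lies in $(rc+o(1))p^{1-r}$ copies in $K_n$. Also $p\to0$ and $m/n\to\infty$. An event holds \aas if its probability tends to $1$ as $n\to\infty$.

Let $\Phi(J)=n^{v(J)}p^{e(J)}$. By strict balance, there is $\gamma=\gamma(H)>0$ such that every $J\subseteq H$ with at least two vertices satisfies
\begin{equation}\label{balance}
\Phi(J)=\Theta(m)\ \text{ if $J$ is $K_2$ or $H$},\qquad \Phi(J)=\Omega(n^\gamma m)\ \text{ otherwise}.
\end{equation}
The \emph{closure} $\cl(S)$ of a graph $S$ on $[n]$ is the set of pairs $e$ which lie in a copy $B$ with $B-e\subseteq S$.

A \emph{kernel} is a bounded symmetric measurable function $W:[0,1]^2\to[0,\infty)$. Write
\[ t(H,W)=\int\prod_{ij\in H}W(x_i,x_j)\,dx,\qquad
\mu_k=\inf\Big\{\sum_{i=1}^kt(H,W_i):\ \sum_{i=1}^kW_i=1\Big\}. \]
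Here $\mu_k$ is the Ramsey multiplicity constant, which is positive by Ramsey's theorem. We call $H$ \emph{Sidorenko} if $t(H,W)\geq(\int W)^r$ for all kernels $W$. Such a graph is bipartite, and has $\mu_k=k^{1-r}$ by convexity. Even cycles and the graphs $K_{s,t}$ with $s,t\geq2$ are strictly $2$-balanced and Sidorenko~\cite{Sid}.

\subsection{Ramsey colourings}

Let $\chi_H(G)$ be the least number of colours in an edge colouring of $G$ with no monochromatic copy. So $G$ is $k$-Ramsey if and only if $\chi_H(G)>k$. As in~\cite{DFG}, define
\[ u_{r,k}=k^{r-1}\ln k,\qquad c_{r,k}=\frac{(k^{r-1}-1)^2}{k^{r-1}}\,\eta_{r,k}, \]
where
\begin{equation}\label{eta}
\eta_{r,k}=\inf_{0\leq x<1-1/k}\ \frac{\ln k-x\ln(k-1)+(1-x)\ln(1-x)+x\ln x}{(1-x)^r+x^r/(k-1)^{r-1}-k^{1-r}}.
\end{equation}
It is proved in~\cite[Section 3]{DFG} that
\begin{equation}\label{interlace}
u_{r,k-1}<c_{r,k}<u_{r,k}\qquad(r,k\geq2).
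\end{equation}
Our main result is as follows.

\begin{theorem}\label{main}
Let $k\geq2$ and $G\in G(n,p)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If $c>(\ln k)/\mu_k$ then \aas $\chi_H(G)>k$. Indeed, for some $\eps>0$, \aas every $k$-colouring of $G$ has at least $\eps m$ monochromatic copies.
\item If $H\neq K_3$, there is $k_0=k_0(H)\geq 3$ such that \aas $\chi_H(G)\leq k+1$ whenever $k\geq k_0$ and $c<c_{r,k}$.
\end{enumerate}
\end{theorem}

For Sidorenko graphs the two parts nearly meet.

\begin{theorem}\label{values}
Let $H$ be Sidorenko, let $k\geq k_0$ and let $G\in G(n,p)$. If $c\in(u_{r,k-1},u_{r,k}]$ then \aas $\chi_H(G)\in\{k,k+1,k+2\}$. If also $c<c_{r,k}$ then \aas $\chi_H(G)\in\{k,k+1\}$.
\end{theorem}

\begin{proof}
Part (a) with $k-1$ colours gives the lower bound. The upper bounds follow from part (b) with $k+1$ and $k$ colours respectively, since $u_{r,k}<c_{r,k+1}$.
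\end{proof}

The second case covers all but a proportion $O(k^{2-r})$ of the interval, as we note in Section~\ref{sec:asymp}. In terms of $p$ we obtain the following.

\begin{corollary}\label{threshold}
Let $H$ be Sidorenko, let $k>k_0$, and put $b_k=k\big(\tfrac12\aut(H)\ln k\big)^{1/(r-1)}$. Then $G(n,bn^{-1/m_2})$ is \aas $k$-Ramsey for $H$ if $b>b_k$, and \aas not $k$-Ramsey if $b\leq b_{k-2}$.
\end{corollary}

\begin{proof}
The value $b=b_k$ corresponds to $c=u_{r,k}$, and $u_{r,k-2}<c_{r,k-1}$.
\end{proof}

The second moment will give only an approximate colouring, though it does so for all $H$ and $k$:
\begin{enumerate}[label=(b$'$)]
\item \emph{If $k\geq2$ and $c<c_{r,k}$ then \aas $G$ has a set $U_0$ of $o(m)$ edges with $\chi_H(G\setminus U_0)\leq k$.}
\end{enumerate}
We first show that this is enough.

\begin{lemma}\label{repair}
Statement (b$'$) implies Theorem~\ref{main}(b).
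\end{lemma}

\begin{proof}
Take $\xi$ and $k_0$ from Lemma~\ref{small}. Fix $\delta>0$, and then a small constant $\alpha>0$. By that lemma, with probability at least $1-\delta$ every $S\subseteq G$ with $|S|\leq\alpha m$ satisfies
\begin{equation}\label{smallsets}
|\cl(S)|\leq\alpha^{1+\xi}N,\qquad S\text{ meets at most }\alpha^{1-\xi/(2r)}m\text{ copies in }G,\qquad\chi_H(S)\leq k_0.
\end{equation}
Add to $U_0$ every copy in $G$ which shares two or more edges with another copy in $G$. By Lemma~\ref{attach}(i), \aas we still have $|U_0|=o(m)$. We consider only graphs $G$ which have these properties and at most $2m$ edges.

Starting from $U=U_0$, repeat the following step, making all choices by a fixed rule. For each copy $B$ in $G$ with edges both inside and outside $U$, choose an edge $f(B)\in B\setminus U$. Let $I$ be the set of chosen edges, and stop if $I$ contains no copy. Otherwise take a copy $B_0=\{f(B_1),\ldots,f(B_r)\}\subseteq I$. Add $B_1,\ldots,B_{r-1}$ to $U$, and then add the \emph{closing edge} $f(B_r)$. Since $B_0$ is disjoint from $U_0$, it shares just one edge with each $B_i$. Hence the closing edge lies in $\cl(U)\setminus U$ at the moment it is added.

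Suppose that $t=\lfloor\alpha m/(2r^2)\rfloor$ steps are completed, and halt there. Then $|U|\leq\alpha m$. Let $R$ be the set of $t$ closing edges and let $G'=G\setminus R$. We count the possibilities for $R$, given $G'$. There are $e^{o(m)}$ choices for $U_0\subseteq G'$. Now rebuild $U$ from $U'=U_0$ by asking questions of two kinds, always taking the first available question which has not yet been asked.
\begin{itemize}[itemsep=0pt]
\item For a copy in $G'\cup U'$ which meets $U'$: was it one of the copies added?
\item For a pair in $\cl(U')$: is it in $R$?
\end{itemize}
After each positive answer, add that copy or pair to $U'$. An added copy contains no later closing edge. So, by induction on the original order, every added copy and closing edge is eventually found. There are at most $rt$ positive answers of the first kind and exactly $t$ of the second, and~\eqref{smallsets} bounds the number of questions of each kind. Also $\Pr(G)=\Pr(G')(p/(1-p))^t$. Summing over $G'$, the graphs for which $t$ steps are completed have total probability at most
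\[ e^{o(m)}\Big(\frac{e\alpha^{1-\xi/(2r)}m}{rt}\Big)^{rt}\Big(\frac{e\alpha^{1+\xi}Np}{t(1-p)}\Big)^t
\,=\,e^{o(m)}\big(O(\alpha^{\xi/2})\big)^t\,=\,o(1), \]
if $\alpha$ is small enough.

So we may assume that the process stops with $|U|\leq\alpha m$. Colour $U$ with $k$ colours using~\eqref{smallsets}, give $I$ the colour $k+1$, and use the colouring of $G\setminus U_0$ elsewhere. A copy with edges both inside and outside $U$ has an old colour and the new one. No copy lies in $I$. It follows that no copy is monochromatic. Since $\delta$ was arbitrary, the lemma is proved.
\end{proof}

In Section~\ref{sec:moments} we prove (a) and (b$'$), subject to an optimisation lemma which is established in Section~\ref{sec:opt}. Subgraph estimates, and the construction of a planted colouring, are collected in the appendix.

\begin{remark}
For triangles, $\mu_2=1/4$ by Goodman's theorem~\cite{Good}, and $c_{3,2}=3/2$ by~\cite{DFG}. So $G(n,b/\sqrt n)$ is \aas $2$-Ramsey for $K_3$ when $b>\sqrt{12\ln2}\simeq2.884$. When $b<3/\sqrt2\simeq2.121$, \aas it is not $2$-Ramsey once $o(m)$ suitable edges are deleted.
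\end{remark}

\section{Moment calculations}\label{sec:moments}

We express both moments through relative entropy, denoted $\KL$. Let $\Omega$ be a finite set. A \emph{labelled graph} $X$ assigns to each pair $e$ a value $X_e\in\Omega\cup\{0\}$, where $0$ means that $e$ is absent. Let $\pi(0)=1-p$ and $\pi(a)=p/|\Omega|$ for $a\in\Omega$. For random $X$, let $D(X)$ be the relative entropy of its law with respect to $\pi^{\otimes N}$. Unlabelled graphs are the case $|\Omega|=1$.

Call a random graph \emph{tame} if, for each fixed $J$, its expected number of subgraphs isomorphic to $J$ is $O(\Phi(J))$. Call it \emph{$\rho$-bounded} if
\[ \E\max_{S,T\subseteq[n]}\big(e(S,T)-\rho p|S||T|\big)=o(m), \]
where $e(S,T)$ counts the adjacent ordered pairs in $S\times T$. Chernoff's bound shows that $G(n,p)$ is $1$-bounded, since $m/n\to\infty$.

For a family $W=(W_a)_{a\in\Omega}$ of kernels and a symmetric function $\beta$ on $\Omega^r$, put $W_\Lambda=\sum_{a\in\Lambda}W_a$ and
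\[ t_\beta(W)=\sum_{a\in\Omega^{E(H)}}\beta(a)\int\prod_{ij\in H}W_{a_{ij}}(x_i,x_j)\,dx,\qquad I(W)=\int\phi(W(x,y))\,dx\,dy, \]
where $\phi(w)=\sum_a\big(w_a\ln(|\Omega|w_a)-w_a+1/|\Omega|\big)\geq0$. If $\beta>0$, let $S_\beta(X)$ be the sum of $\ln\beta\big((X_e)_{e\in B}\big)$ over the copies $B$ in $X$.

The next theorem replaces the product formula which is available when hyperedges are independent. It is proved in Section~\ref{sec:entropy}, and it holds equally along any subsequence of values of $n$.

\begin{theorem}\label{entropy}
Let $X$ be a tame random labelled graph with $D(X)=O(m)$, and let $\beta>0$ be symmetric. Suppose that $\Omega$ is covered by sets $\Lambda$, for each of which the edges labelled from $\Lambda$ form a $\rho_\Lambda$-bounded graph, with $\rho_\Lambda>0$. Then there is a random family of kernels $W$ such that $W_\Lambda\leq\rho_\Lambda$ for all these sets, $\E\int W_\Omega\geq\E|X|/m-o(1)$, and
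\[ D(X)\,\geq\,\E S_\beta(X)+m\,\E\big[I(W)-c\,t_{\beta-1}(W)\big]-o(m). \]
\end{theorem}

\subsection{First moment}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
Choose $\zeta\in(0,1)$, and then $\eps>0$, such that
\begin{equation}\label{choice}
c(1-\zeta)\mu_k-\eps\ln(1/\zeta)>\ln k.
\end{equation}
Suppose that, along a subsequence, $G(n,p)$ has a $k$-colouring with fewer than $\eps m$ monochromatic copies with probability bounded away from zero. Condition on this event, and let $X$ be the graph labelled by one such colouring, chosen by a fixed rule. Then $X$ is tame and $1$-bounded, $\E|X|\sim m$, and
\[ D(X)=\E|X|\ln k+O(1). \]
Apply Theorem~\ref{entropy} with $\Lambda=\Omega=[k]$, taking $\beta=\zeta$ on constant $r$-tuples and $\beta=1$ elsewhere. Then $S_\beta(X)\geq-\eps m\ln(1/\zeta)$ and $-t_{\beta-1}(W)=(1-\zeta)\sum_it(H,W_i)$. Adding $1-W_\Omega$ to $W_1$ increases this last sum by at most $r\int(1-W_\Omega)$, and makes it at least $\mu_k$. Since $I(W)\geq0$, we obtain
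\[ \ln k\geq c(1-\zeta)\mu_k-\eps\ln(1/\zeta)-o(1), \]
contradicting~\eqref{choice}.
\end{proof}

\subsection{Second moment}

The overlap of two balanced colourings is a $k\times k$ matrix in~\cite{DFG}. Here that matrix may vary over the pairs of vertices. Call $W=(W_{ij})_{i,j\in[k]}$ \emph{balanced} if all its row and column sums equal $1/k$ at every point. Write $u=k^{1-r}$. The following is proved in Section~\ref{sec:opt}.

\begin{lemma}\label{opt}
If $W$ is balanced and $0\leq c\leq c_{r,k}$, then
\[ I(W)\,\geq\,\frac{c}{(1-u)^2}\Big(\sum_{i,j}t(H,W_{ij})-u^2\Big). \]
\end{lemma}

Let $\theta:[k]^r\to\{0,1\}$ be the indicator of the constant tuples. For $0<\kappa<1/(1-u)$, define
\begin{equation}\label{psi}
\psi=1-\kappa(\theta-u).
\end{equation}
Then $0<\psi\leq4/3$. Also $\psi$ has mean $1$ if one argument is fixed and the others are independent and uniform.

\begin{proof}[Proof of (b$'$)]
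Fix a small $\eps>0$. Lemma~\ref{plant} provides a value of $\kappa$ and a tame random $k$-coloured graph $X=(G^*,\sigma)$ with the following properties. Each colour class is $(1/k)$-bounded, $\E|X|\sim m$, the expected number of monochromatic copies is at most $\eps m$, and
\begin{equation}\label{planted}
D(X)\leq\E S_\psi(X)+\eps m=O(m).
\end{equation}
Given $G^*$, let $\tau$ be an independent colouring with the same conditional law as $\sigma$. Then $X_2=(G^*,\sigma,\tau)$ is labelled by $[k]^2$, and the chain rule gives
\begin{equation}\label{replica}
D(G^*)=2D(X)-D(X_2).
\end{equation}
This plays the part of the logarithm of the ratio of the second moment to the square of the first.

Apply Theorem~\ref{entropy} to $X_2$ with $\beta=\psi\otimes\psi$, letting the sets $\Lambda$ be the rows and columns of $[k]^2$. The resulting $W$ has row and column sums at most $1/k$, and expected total mass $1-o(1)$. We make it balanced by adding to $W_{ij}$ the product of the deficits of row $i$ and column $j$, divided by the total deficit, wherever the latter is positive. By uniform continuity, this changes $\E I(W)$ and $\E t_{\beta-1}(W)$ by $o(1)$. For balanced $W$, the terms of $\beta-1$ which are linear in $\kappa$ integrate to zero, so
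\[ t_{\beta-1}(W)=\kappa^2\Big(\sum_{i,j}t(H,W_{ij})-u^2\Big). \]
Hence $I(W)\geq c\,t_{\beta-1}(W)$, by Lemma~\ref{opt} with $c\kappa^2(1-u)^2$ in place of $c$. Therefore $D(X_2)\geq2\,\E S_\psi(X)-o(m)$. Now~\eqref{planted} and~\eqref{replica} give $D(G^*)\leq3\eps m$ for large $n$.

Let $Z(G)$ be the least number of edges whose deletion leaves a graph with $\chi_H\leq k$. By Markov's inequality, $Z(G^*)\leq2\eps m$ with probability at least $1/2$. So the data processing inequality gives
\[ 3\eps m\geq\tfrac12\ln\big(1/\Pr(Z\leq2\eps m)\big)-\ln2, \]
where the probability is now taken in $G(n,p)$. Changing one pair changes $Z$ by at most $1$. Its edge exposure martingale therefore has increments at most $1$ and total conditional variance at most $m$. Freedman's inequality~\cite{Free} gives
\[ \Pr(|Z-\E Z|\geq x)\leq2\exp\Big(-\frac{x^2}{2(m+x)}\Big). \]
The last two displays imply that $\E Z=O(\sqrt\eps\,m)$, with an absolute constant. As $\eps$ was arbitrary, $\E Z=o(m)$, and (b$'$) follows.
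\end{proof}

\subsection{The entropy inequality}\label{sec:entropy}

\begin{proof}[Proof of Theorem~\ref{entropy}]
It suffices to make the errors in the theorem smaller than any given constant, relative to $1$ and $m$ respectively. We choose large constants $K$ and $M$, then a small $\eps_1>0$, and then a small $\delta>0$ such that $\delta^{-1/2}$ is an integer. Implicit constants depend on these choices only as shown by subscripts, and $n$ is large in terms of all of them.

\medskip\noindent\emph{Step 1: conditioning.}
Give the pairs independent uniform times $T_e\in[0,1]$, independent of $X$. Let $\calF_t$ be generated by the triples $(e,T_e,X_e)$ with $T_e\leq t$, and let $q_e^t$ be the law of $X_e$ given $\calF_t$. Put
\[ h(t)=\sum_e\E\big[\KL(q_e^t\,\|\,\pi)\mid T_e>t\big]. \]
Since the reference measure is a product, the chain rule gives $(1-t)h(t)\leq D(X)$. For $t<T_e$, the law $q_e^t$ agrees with the law of $X_e$ given the other pairs revealed by time $t$. The latter is a martingale which is independent of $T_e$. Hence
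\[ h(t')-h(t)=\sum_e\E\big[\KL(q_e^{t'}\,\|\,q_e^t)\mid T_e>t'\big]\qquad(t<t'). \]
Divide $[0,\sqrt\delta]$ into intervals of length $\delta$. On one of them, say $[s,s+\delta]$, the function $h$ increases by $O(\sqrt\delta\,m)$. Write $\calF=\calF_s$, $q=q^s$ and $q'=q^{s+\delta}$. Relative entropy dominates squared Hellinger distance, so
\begin{equation}\label{hellinger}
\E\sum_{e:\,T_e>s+\delta}\ \sum_{a\in\Omega}\Big(\sqrt{q'_e(a)}-\sqrt{q_e(a)}\Big)^2=O(\sqrt\delta\,m).
\end{equation}
Call $e$ \emph{live} if $T_e>s$ and $q_e(\Omega)\leq Kp$. We have $\E|X|=O(m)$, and $\KL(q_e\|\pi)\geq q_e(\Omega)(\ln K-1)$ whenever $q_e(\Omega)>Kp$. Therefore
\begin{equation}\label{dead}
\begin{split}
\E\,|\{e:e\text{ is not live}\}|&=O\big((\sqrt\delta+1/K)N\big),\\
\E\,|\{e\in X:e\text{ is not live}\}|&=O\big((\sqrt\delta+1/\ln K)m\big).
\end{split}
\end{equation}

\medskip\noindent\emph{Step 2: approximate independence.}
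A \emph{flower} is formed from one or more copies which share an edge and are otherwise vertex-disjoint, by deleting the shared edge. Fix a flower $F$ and number its edges $1,\ldots,\ell$. Note that $\Phi(F)=\Theta(N)$. We claim that
\begin{equation}\label{factor}
\E\sum\Big|\Pr\big(X_{f_i}=a_i\text{ for all }i\mid\calF\big)-\prod_iq_{f_i}(a_i)\Big|=O_{K,F}(\delta^{1/4}N).
\end{equation}
The sum is over all $a\in\Omega^\ell$ and all embeddings of $F$ in $K_n$ whose edges $f_1,\ldots,f_\ell$ are live.

Let $Z_i=\one[X_{f_i}=a_i]$. The difference in~\eqref{factor} telescopes as
\[ \sum_{i=1}^\ell\E\big[Z_1\cdots Z_{i-1}(Z_i-q_{f_i}(a_i))\mid\calF\big]\prod_{j>i}q_{f_j}(a_j). \]
Fix $i$. Let $\mathcal W$ be the event that $f_1,\ldots,f_{i-1}$ have times in $(s,s+\delta]$ and that $T_{f_i}>s+\delta$. Given $\calF$, this is independent of $X$ and has probability at least $\delta^{i-1}/2$. Also $\one_{\mathcal W}Z_1\cdots Z_{i-1}$ is $\calF_{s+\delta}$-measurable. So the $i$th conditional expectation has absolute value at most
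\[ 2\delta^{1-i}\,\E\big[\one_{\mathcal W}Z_1\cdots Z_{i-1}\,|q'_{f_i}(a_i)-q_{f_i}(a_i)|\mid\calF\big]. \]
Let $V_f$ count the embeddings of $F$ in $K_n$ which send edge $i$ to $f$, and send the earlier edges to edges of $X$ with times in $(s,s+\delta]$. The $i$th terms contribute to~\eqref{factor} at most
\begin{equation}\label{ith}
2\delta^{1-i}(Kp)^{\ell-i}\,\E\sum_{f\text{ live},\ T_f>s+\delta}V_f\sum_{a\in\Omega}|q'_f(a)-q_f(a)|.
\end{equation}
Put $y=n^{v(F)-2}(\delta p)^{i-1}$. Since $V_f$ is $\calF_{s+\delta}$-measurable,
\[ \E\sum_{f\text{ live}}V_f^2\big(q_f(\Omega)+q'_f(\Omega)\big)\leq\E\sum_fV_f^2\big(Kp+\one[f\in X]\big)=O_{K,F}(my^2). \]
For the last estimate, expand $V_f^2$ as a sum over pairs of embeddings, and use tameness and the independence of the times. Pairs which share only the ends of $f$ give $O_{K,F}(my^2)$. Pairs whose common part, including $f$, is a graph $J$ with at least three vertices give $O_{K,F,\delta}(my^2\cdot m/\Phi(J))$. This is $o(my^2)$ by Lemma~\ref{flower}.

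Now write $|q'-q|=|\sqrt{q'}-\sqrt q|(\sqrt{q'}+\sqrt q)$. By~\eqref{hellinger} and the Cauchy--Schwarz inequality, the expectation in~\eqref{ith} is $O_{K,F}(\delta^{1/4}my)$. Thus~\eqref{ith} is $O_{K,F}(\delta^{1/4}\Phi(F))$, proving~\eqref{factor}.

\medskip\noindent\emph{Step 3: Poisson approximation.}
An \emph{extension} of a live pair $e$ is a copy $B\ni e$ in $K_n$ with all its edges live, together with a labelling $(a_f)$ of $B-e$. Its \emph{type} is the multiset $\omega$ of its $r-1$ labels, and its \emph{weight} is $\prod_{f\in B-e}q_f(a_f)$. Let $\lambda_{e,\omega}=O_K(1)$ be the total weight of the extensions of type $\omega$. For $x\in[0,1]$, let $Y_{e,\omega}(x)$ count those which agree with $X$ and have $T_f<s+x(1-s)$ for all $f\in B-e$.

Call a live pair $e$ \emph{good} if, for every $x$, the law of $(Y_{e,\omega}(x))_\omega$ given $\calF$ is within $\eps_1$ in total variation of independent Poisson variables with means $x^{r-1}\lambda_{e,\omega}$. By compactness and the method of moments, there is $j_0=j_0(K,\eps_1)$ such that it suffices for the joint factorial moments of order at most $j_0$ to be within $1/j_0$ of the Poisson values.

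Such a moment is a sum over $j$-tuples of extensions. If the copies meet only in the ends of $e$, they form a flower, and their times contribute exactly the factor $x^{j(r-1)}$. So~\eqref{factor} bounds the error from these tuples, summed over $e$, simultaneously for all $x$. The other tuples contribute $O_{K,j}(1/n)$ to each Poisson value. Their contribution to the true moments is largest at $x=1$, where its expected sum over $e$ is $o(N)$, by tameness and Lemma~\ref{attach}(iii). Markov's inequality now gives
\begin{equation}\label{bad}
\E\,|\{e:e\text{ is live but not good}\}|=O_{K,\eps_1}(\delta^{1/4}N).
\end{equation}

\medskip\noindent\emph{Step 4: the chain rule.}
Expand $D(X)$ by the chain rule in order of time, and discard the nonnegative terms with $T_e\leq s$. Given $\calF$ and $T_e=s+x(1-s)$, the term for $e$ has mean
\[ \KL(q_e\|\pi)+\sum_{a\in\Omega\cup\{0\}}q_e(a)\KL(\nu_a\|\nu). \]
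Here $\nu$ is the conditional law of everything revealed before time $T_e$, and $\nu_a$ is the same law given also $X_e=a$. In the sum we keep only the terms with $e$ good and $a\in\Omega$. For these, put $\beta_0=\max(1,\max\beta)$ and
\[ g_{e,a}=\min\Big(\beta_0^M,\ \prod_\omega\beta(a,\omega)^{Y_{e,\omega}(x)}\Big). \]
We use the variational inequality $\KL(\nu_a\|\nu)\geq\E_{\nu_a}\ln g_{e,a}-\ln\E_\nu g_{e,a}$. Since $e$ is good, the Poisson generating function gives
\begin{equation}\label{mgf}
\ln\E_\nu g_{e,a}\leq x^{r-1}\sum_\omega\lambda_{e,\omega}\big(\beta(a,\omega)-1\big)+O_{K,M}(\eps_1).
\end{equation}

Let $U_a$ be the step kernel of the $n\times n$ matrix with entries $q_e(a)/p$ on live pairs and $0$ elsewhere. Given $\calF$, the parameter $x$ is uniform, so $x^{r-1}$ has mean $1/r$. Multiply the right side of~\eqref{mgf} by $q_e(a)$ and sum over $e$ and $a$. If we summed over all live $e$, each live copy would be counted $r$ times. So, by~\eqref{bad}, the expected total is
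\[ cm\,\E t_{\beta-1}(U)+O_{K,M}(\eps_1m)+O_{K,\eps_1}(\delta^{1/4}m). \]

The terms $q_e(a)\E_{\nu_a}\ln g_{e,a}$ have expected total $\E\sum\ln g_{e,X_e}$, summed over the good edges of $X$. Without truncation, this counts each copy in $X$ with only good edges exactly once, at its last edge. Let $d(e)$ be the number of copies in $X$ through $e$. Lemma~\ref{attach}(iv) gives $\E\sum_{e\in X}d(e)^2=O(m)$. Truncation matters only when $d(e)>M$, and then changes the logarithm by $O(d(e))$. Hence it costs $O(m/M)$. The expected number of copies in $X$ with an edge which is not good is
\[ O\big(m/\sqrt{\ln K}\big)+O_{K,\eps_1}(\delta^{1/8}m), \]
by~\eqref{dead}, \eqref{bad} and Cauchy--Schwarz. Up to these errors, the total is $\E S_\beta(X)$.

Finally, $\KL(q_e\|\pi)\geq p\,\phi(q_e/p)$ and $\phi(0)=1$. By~\eqref{dead}, the terms $\KL(q_e\|\pi)$ therefore contribute at least $m\,\E I(U)-O((\sqrt\delta+1/K)m)$. Choosing the constants in the stated order, we obtain, for any given $\eps>0$,
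\[ D(X)\geq\E S_\beta(X)+m\,\E\big[I(U)-c\,t_{\beta-1}(U)\big]-\eps m,\qquad\E\int U_\Omega\geq\E|X|/m-\eps. \]

\medskip\noindent\emph{Step 5: the constraints.}
The kernels $U_a$ are bounded by $K$. The weak regularity lemma~\cite{FK} and the counting lemma (see~\cite{Lov}) give a partition of $[n]$ into $O_{K,\eps}(1)$ parts such that averaging $U$ over pairs of parts changes $t_{\beta-1}$ by at most $\eps$. Let $W$ be the averaged family. It has the same total mass as $U$, and $I(W)\leq I(U)$ by convexity.

The partition is $\calF$-measurable, and the entry of $pU_\Lambda$ at $e$ is at most $\Pr(X_e\in\Lambda\mid\calF)$. So the boundedness hypothesis gives $\E\int(W_\Lambda-\rho_\Lambda)_+=o(1)$. Multiply $W$ pointwise by $\min(1,\min_\Lambda\rho_\Lambda/W_\Lambda)$. This enforces all the constraints, and changes each of our expectations by $o(1)$.
\end{proof}

\section{Optimisation}\label{sec:opt}

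We now prove Lemma~\ref{opt}. Following~\cite{AN,DFG}, we drop the column constraints and treat each row separately. The resulting bound is linear in the $r$th powers of the entries. This is what allows us to integrate it over the pairs of vertices.

\subsection{The problem for one row}

The next inequality follows from the analysis in~\cite[Section 3]{DFG}. We include a short proof.

\begin{lemma}\label{row}
Every probability vector $(a_1,\ldots,a_k)$ satisfies
\[ \sum_ja_j\ln(ka_j)\,\geq\,\eta_{r,k}\Big(\sum_ja_j^r-k^{1-r}\Big). \]
\end{lemma}

\begin{proof}
Let $f(y)=y\ln y-\eta_{r,k}y^r$, and take a probability vector which minimises $\sum_jf(a_j)$. Its entries are positive, since $f'(y)\to-\infty$ as $y\to0$. There is $y_0$ such that $f$ is strictly convex on $(0,y_0]$ and strictly concave on $[y_0,\infty)$. If two entries exceeded $y_0$, a small transfer between them, in one of the two directions, would reduce the sum. If two entries in $(0,y_0]$ were unequal, averaging them would reduce it. Hence one entry is $1-x$ and the others are $x/(k-1)$, for some $x\leq1-1/k$. If $x=1-1/k$ then both sides of the inequality vanish. Otherwise it follows from~\eqref{eta}.
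\end{proof}

\subsection{The combined problem}

\begin{proof}[Proof of Lemma~\ref{opt}]
At each point, every row of $kW$ is a probability vector. Averaging Lemma~\ref{row} over the rows gives
\[ \phi(W)=\sum_{i,j}W_{ij}\ln(k^2W_{ij})\,\geq\,k^{r-1}\eta_{r,k}\Big(\sum_{i,j}W_{ij}^r-u^2\Big). \]
The last bracket is nonnegative by convexity, and $k^{r-1}\eta_{r,k}=c_{r,k}/(1-u)^2\geq c/(1-u)^2$. Now integrate, and use H\"older's inequality in the form $t(H,W_{ij})\leq\int W_{ij}^r$.
\end{proof}

This establishes (b$'$), and Theorem~\ref{main}(b) follows by Lemma~\ref{repair}.

\subsection{Asymptotics}\label{sec:asymp}

Here $H$ is fixed and $k$ is a large constant, so the limit in $n$ is taken first. It is shown in~\cite{DFG} that
\[ c_{r,k}=(k^{r-1}-1)\ln k-\frac{k-1}{k}-O\Big(\frac{r^2\ln k}{k^{r-1}}\Big). \]
Thus $u_{r,k}-c_{r,k}\sim\ln k$, whereas $u_{r,k}-u_{r,k-1}\sim(r-1)k^{r-2}\ln k$. So Theorem~\ref{values} allows a third value on only a proportion $O(k^{2-r})$ of each interval.

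Also $b_{k-2}/b_k=1-O(1/k)$. By Corollary~\ref{threshold}, the Ramsey threshold of a Sidorenko graph $H$ is
\[ p=\big(1+O(1/k)\big)\,k\Big(\frac{\aut(H)\ln k}{2}\Big)^{1/(r-1)}n^{-1/m_2}. \]
For an even cycle $C_r$ this is $(1+O(1/k))\,k(r\ln k)^{1/(r-1)}n^{-(r-2)/(r-1)}$.

\begin{remark}
We have not determined the constant exactly for any fixed $k$, nor shown that it converges as $n\to\infty$. It would be interesting to remove the extra colour in Lemma~\ref{repair}. For Sidorenko graphs, this would place the threshold value of $c$ in $[c_{r,k},u_{r,k}]$, as it is for random hypergraphs.
\end{remark}

\section{Appendix: Technical lemmas}

In the first two lemmas all graphs have bounded size. Let $e$ be an edge of a graph $A$. A copy $B\ni e$ is \emph{fresh} if its only vertices in $A$ are the ends of $e$. A sequence of copies $B_i\ni e_i$, with $e_i\in A$, is fresh if each $B_i$ is fresh for $A\cup B_1\cup\cdots\cup B_{i-1}$.

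\begin{lemma}\label{attach}
Let $B$ be a copy containing an edge $e$ of $A$.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $\Phi(A\cup B)=O(\Phi(A))$. If $B$ is neither fresh nor contained in $A$, then $\Phi(A\cup B)=O(n^{-\gamma}\Phi(A))$.
\item If $B$ is fresh, the only copies in $A\cup B$ are $B$ and those in $A$.
\item If distinct copies $B_1,\ldots,B_j$ each contain an edge of $A$, none lies in $A$, and the sequence is not fresh, then $\Phi(A\cup B_1\cup\cdots\cup B_j)=o(\Phi(A))$.
\item If $X$ is tame and $d(e)$ counts its copies through $e$, then $\E\sum_{e\in X}d(e)^j=O(m)$ for each fixed $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from~\eqref{balance}, since $\Phi(A\cup B)=\Phi(A)\Phi(H)/\Phi(A\cap B)$. Applying it repeatedly gives (iv).

For (ii), let $B'\subseteq A\cup B$ be a copy which is not contained in $A$. Let $U=V(B')\setminus V(A)$, so $1\leq|U|\leq v-2$, and suppose that $s$ edges of $B'$ meet $U$. These edges lie in $B[U\cup e]-e$, so $n^{|U|}p^s\geq\Phi(B[U\cup e])/\Phi(K_2)=\Omega(1)$. Hence $\Phi(B'-U)=O(m)$, and~\eqref{balance} shows that $B'-U$ is $K_2$. Then $|U|=v-2$ and $s=r-1$, which forces $B'=B$.

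For (iii), consider the first $B_i$ which is not fresh. By (ii), it does not lie in the union of $A$ and its predecessors. Now apply (i).
\end{proof}

\begin{lemma}\label{flower}
If a subgraph $J$ of a flower has an edge and at least three vertices, then $\Phi(J)/m\to\infty$.
\end{lemma}

\begin{proof}
Let $e$ be the deleted edge, and let $J_i$ be the part of $J$ in the $i$th copy. If $J$ contains both ends of $e$, then $\Phi(J)=n^2\prod_i\big(\Phi(J_i+e)/\Phi(K_2)\big)=\Omega(n^2)$. Otherwise the $J_i$ are proper subgraphs of $H$ with at most one vertex in common. Suppose that $J_1$ has an edge. Then $\Phi(J_1)=\Omega(m)$, and $\Phi(J_1)=\Omega(n^\gamma m)$ if it has a third vertex. Each other part which adds a vertex multiplies $\Phi$ by $\Omega(np)$.
\end{proof}

\begin{lemma}\label{plant}
For each $\eps>0$ there are a function $\psi$ as in~\eqref{psi} and a tame random $k$-coloured graph $X$ such that, for large $n$:
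\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item each colour class is $(1/k)$-bounded, and $\E|X|\sim m$;
\item the expected number of monochromatic copies is at most $\eps m$;
\item $D(X)\leq\E S_\psi(X)+\eps m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a large integer $M$. Next choose $\kappa$ so that the value $\zeta=1-\kappa(1-u)$ of $\psi$ on constant tuples is small. Then choose a large integer $L$. Define $p_L\sim p/L$ by $(1-p_L)^L=1-p$. For $i\in[L]$, let $z_i$ be the probability that a Poisson variable with mean $rc((i-1)/L)^{r-1}$ is at most $M$.

We build $X=X^L$ in $L$ rounds, starting from the empty graph $X^0$. For a pair $e$ and a colour $a$, consider the copies $B\ni e$ with $B-e\subseteq X^{i-1}$. If there are more than $M$, put $g_e^i(a)=0$. Otherwise let $g_e^i(a)$ be $z_i^{-1}$ times the product of $\psi$ over these copies, with $e$ coloured $a$. Then $g_e^i(a)\leq K_0=2(4/3)^M$. In round $i$, each absent pair $e$ is independently added with colour $a$ with probability $p_Lg_e^i(a)/k$. Any $j$ given pairs arrive in given rounds with probability at most $(K_0p_L)^j$. In particular, $X$ is tame.

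We show by induction on $i$ that each fixed $H$-free coloured graph $A$ satisfies
\begin{equation}\label{induction}
\Pr(A\subseteq X^i)=(1+o(1))\Big(\frac{ip}{kL}\Big)^{|A|}.
\end{equation}
This is trivial for $i=0$, so assume it for $i-1$. Take a fixed coloured graph $A_0$, empty if $i=1$, and distinct pairs $e_1,\ldots,e_s\notin A_0$ such that each $A_0+e_j$ is $H$-free. Condition on $A_0\subseteq X^{i-1}$. With probability $1-O(p)$, no $e_j$ is in $X^{i-1}$.

For each $j$ and each multiset of colours, count the copies $B\ni e_j$ which contain no other $e_{j'}$ and for which $B-e_j$ appears in $X^{i-1}$ with those colours. Consider the joint factorial moments of these counts. Sequences of copies which are not fresh for $A_0\cup\{e_1,\ldots,e_s\}$ contribute $o(1)$, by Lemma~\ref{attach}(iii). For a fresh sequence, the graph required to lie in $X^{i-1}$ is $H$-free, by Lemma~\ref{attach}(ii), so the induction hypothesis applies. Thus, in the limit, the numbers of copies at the $e_j$ are independent Poisson variables with mean $rc((i-1)/L)^{r-1}$, and their colours are independent and uniform. Since $\psi$ has mean $1$ and $g^i$ is bounded, for any colours $a_j$ we have
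\begin{equation}\label{meanone}
\E\Big[\prod_jg^i_{e_j}(a_j)\ \Big|\ A_0\subseteq X^{i-1}\Big]\to1.
\end{equation}
Summing over the part $A_0$ of $A$ which arrives before round $i$ now gives~\eqref{induction}. In particular, $\E|X|\sim m$.

Let $Q$ be the matrix with off-diagonal entries $g_e^i(a)-1$ and zero diagonal. By~\eqref{meanone} with $A_0$ empty, $\E\operatorname{tr}Q^4=o(n^4)$. Hence the expected value of $\max_{S,T}|\one_S^{\mathsf T}Q\one_T|\leq n(\operatorname{tr}Q^4)^{1/4}$ is $o(n^2)$. Given $X^{i-1}$, the edges of round $i$ are independent. Chernoff's bound, with a union bound over the $4^n=e^{o(m)}$ choices of $S$ and $T$, shows that those of colour $a$ form a $1/(kL)$-bounded graph. This proves (i).

The expected number of copies with two edges from the same round is $O(K_0^rm/L)$. In any other monochromatic copy, the last edge arrives with $g_e^i(a)\leq\zeta K_0$. The expected number of these is $O(\zeta K_0^rm)$, which proves (ii).

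For (iii), compare the process with the one in which every $g^i_e(a)$ is $1$, whose final law is $\pi^{\otimes N}$. By data processing and the chain rule,
\[ D(X)\leq\E\sum_{i=1}^L\sum_{e\notin X^{i-1}}\frac{p_L}k\sum_a\big(g_e^i(a)\ln g_e^i(a)-g_e^i(a)+1\big)+o(m). \]
The terms $1-g_e^i(a)$ contribute $o(m)$, by~\eqref{meanone}. The others give the expected sum, over $e\in X$, of $\ln g^i_e(X_e)$ in the round when $e$ arrives. This sum contains $\ln\psi$ once for each copy with a unique last edge, and one term $\ln(1/z_i)$ for each edge. Therefore
\[ D(X)\leq\E S_\psi(X)+m\max_i\ln(1/z_i)+O\big(K_0^r\ln(1/\zeta)\,m/L\big)+o(m). \]
Our choices of $M$, $\zeta$ and $L$ make the total error at most $\eps m$.
\end{proof}

\begin{lemma}\label{small}
Let $H\neq K_3$. There are $\xi\in(0,1)$ and $k_0$, depending only on $H$, with the following property. For each $\delta>0$ there is $\alpha_0>0$ such that, for large $n$, with probability at least $1-\delta$, all $\alpha\leq\alpha_0$ and all $S\subseteq G(n,p)$ with $|S|\leq\alpha m$ satisfy~\eqref{smallsets}.
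\end{lemma}

\begin{proof}
\emph{The closure.} Since $v\geq4$ and $H$ has minimum degree at least $2$, every $H-e$ has two vertex-disjoint edges. A \emph{link} is a copy with one specified edge removed and two vertex-disjoint edges of the remainder marked. Regard each link in $S$ as joining its marked edges. This gives a multigraph on the vertex set $S$, with adjacency matrix $A$ and average degree $d\geq|\cl(S)|/|S|$. For even $\ell$,
\begin{equation}\label{trace}
\sum_{f\in S}\big((A^\ell)_{ff}\big)^2\,\geq\,\frac{(\operatorname{tr}A^\ell)^2}{|S|}\,\geq\,\frac{d^{2\ell}}{|S|}.
\end{equation}
The left side counts sequences of $2\ell$ links in which the $i$th joins $f_{i-1}$ to $f_i$, and $f_0=f_\ell=f_{2\ell}$. We claim that, if $\ell=\ell(H)$ is large, the union $Q$ of any such sequence has $\Phi(Q)=O(p^{-2\ell}/m)$.

Start with $f_0$, for which $\Phi=\Theta(m)$, and add the links in order. Call step $i$ \emph{regular} if link $i$ meets the previous graph only in the ends of $f_{i-1}$. A link has $\Phi=\Theta(m/p)$. So, by~\eqref{balance}, a regular step multiplies $\Phi$ by $\Theta(1/p)$, and an irregular step multiplies it by $O(n^{-\gamma}/p)$. The claim follows if at least $4/\gamma$ steps are irregular.

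Otherwise the irregular links cover at most $4v/\gamma$ vertices. For large $\ell$, each of the ranges $1<i<\ell$ and $\ell+1<i<2\ell$ then contains an index $i$ such that steps $i$ and $i+1$ are regular, and no vertex introduced at step $i$ lies in an irregular link. A regular link $j>i+1$ is attached either to vertices introduced at step $j-1$ or to an irregular link. It therefore avoids the vertices introduced at step $i$. Hence the $v-4$ vertices and $r-3$ edges of link $i$ outside its marked edges belong to no other link. They contribute a factor $n^{v-4}p^{r-3}=\Theta(1/(mp))$ to $\Phi(Q)$. Remove the two chosen links. The other $2\ell-2$ can be added to $f_0$ so that each shares an edge with the previous graph, and so their union has $\Phi=O(mp^{2-2\ell})$. This proves the claim.

There are boundedly many patterns for these sequences. By Markov's inequality, for some constant $K$, with probability at least $1-\delta/3$ the graph $G(n,p)$ contains at most $Kp^{-2\ell}/m$ of them. Then~\eqref{trace} gives $|\cl(S)|\leq(K\alpha)^{1/(2\ell)}\alpha N$. We take $\xi=1/(4\ell)$ and $\alpha_0$ small.

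\medskip\noindent\emph{The copies meeting $S$.} Fix an integer $j>2r/\xi$. By Lemma~\ref{attach}(iv), for some constant $K'$, with probability at least $1-\delta/3$ we have $\sum_ed(e)^j\leq K'm$. H\"older's inequality then gives $\sum_{e\in S}d(e)\leq(K')^{1/j}\alpha^{1-1/j}m$, which suffices for small $\alpha_0$.

\medskip\noindent\emph{The colouring.} Assume the closure bound. Let $S$ be minimal with $\chi_H(S)>k_0$, and suppose that $|S|=t=\alpha m$ with $\alpha\leq\alpha_0$. For each $e\in S$, a $k_0$-colouring of $S-e$ without monochromatic copies must forbid every colour at $e$. So $e$ lies in $k_0$ copies in $S$ which are otherwise edge-disjoint.

Form $T\subseteq S$ by keeping each edge independently with probability $\xi/32$. For large $k_0$, an edge of $S$ fails to lie in $\cl(T)\setminus T$ with probability at most $\xi/32+(1-(\xi/32)^{r-1})^{k_0}\leq1/8$. By Markov's inequality, some $T$ has $|T|\leq\xi t/16$ and at least $t/2$ edges of $S$ in $\cl(T)\setminus T$. Moreover, $|\cl(T)|\leq\alpha^{1+\xi}N$.

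We take a union bound over all sets $T$ of pairs which satisfy these two size conditions. The probability that one of them lies in $G(n,p)$, together with $t/2$ further edges in its closure, is at most
\[ \Big(\frac{16e}{\xi\alpha}\Big)^{\xi t/16}\big(2e\alpha^\xi\big)^{t/2}\,\leq\,(t/m)^{\xi t/4}, \]
if $\alpha_0$ is small. The sum of this bound over $1\leq t\leq\alpha_0m$ is $o(1)$.
\end{proof}

\end{document}
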